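\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{tthm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Norm}[1]{\Big\Vert#1\Big\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Cotype $(2,H)$ of $L_p$ spaces by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\leq p\leq 2$, H. H. Lee determined the homogeneous Hilbertian operator spaces $H$ for which $S_p$ and $L_p(\mu)$ have cotype $(2,H)$. We derive this theorem from one gaussian integration by parts, H\"older's inequality and an average over cyclic shifts. No theorem of Grothendieck or Khintchine type is assumed, and the proof gives the cotype constants up to a factor $2$.
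\end{abstract}
\maketitle

\section{Introduction}

For $1\leq p\leq 2$ both $L_p(\mu)$ and the Schatten class $S_p$ have cotype 2 as Banach spaces. Operator space cotype tells them apart. Extending the $OH$-cotype 2 of G. Pisier and the cotype $(2,R+C)$ of M. Junge (\cite{J}), H. H. Lee introduced in \cite{L} a notion of cotype $(2,H)$ relative to a homogeneous Hilbertian operator space $H$, and found all $H$ for which each of these two spaces has it. The purpose of this paper is to give a direct proof of that result.

We first recall the definitions. Let $H$ be an operator space structure on $\ell_2$. We assume that $H$ is homogeneous, so that $\norm{T}_{cb}=\norm{T}$ for every $T:H\to H$. As in \cite{L} we also assume that it is subquadratic, so that
$$\norm{x}^2\leq\sum_i\norm{(I\otimes P_i)x}^2,\qquad x\in B(\ell_2)\otimes_{\min}H,$$
for every finite family of orthogonal projections $P_i$ with sum $I_H$. Given an operator space $E$ and maps $u:\ell^n_2\to E$ and $v:E\to\ell^n_2$, put
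$$\ell(u)=\Big(\E\Norm{\sum_k\gamma_k\,ue_k}^2\Big)^{\frac12},\qquad
\ell^*(v)=\sup\{\abs{\tr(vu)}:\ell(u)\leq1\},$$
$$\pi_{2,H}(v)=\sup\Big\{\Big(\sum_k\norm{vx_k}^2\Big)^{\frac12}:\Norm{\sum_kx_k\otimes e_k}_{E\otimes_{\min}H}\leq1\Big\}.$$
Here the $\gamma_k$ are independent standard complex gaussian variables on a probability space $\Om$. (Real ones would change $\ell$ by a factor of at most $\sqrt2$.) The space $E$ has {\it cotype $(2,H)$} when $\ell^*(v)\leq C\pi_{2,H}(v)$ with $C$ independent of $n$ and $v$, and the least such $C$ is written $C_{2,H}(E)$. Finally, $RC[p]=[R\cap C,R+C]_{\frac1p}$. The following is the first theorem announced in \cite{L}, where it is proved as Theorem 3.12.

\begin{tthm}[Lee]
Suppose that $1\leq p\leq2$, that $\mu$ is $\sigma$-finite and that $L_p(\mu)$ is infinite dimensional.
\begin{itemize}
\item[(1)] $S_p$ has cotype $(2,H)$ exactly when $\norm{id:RC[p]\to H}_{cb}<\infty$.
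\item[(2)] $L_p(\mu)$ has cotype $(2,H)$ exactly when $\norm{id:RC[p']\to H}_{cb}<\infty$.
\end{itemize}
\end{tthm}

We will see that in each case the cotype constant and the c.b. norm agree up to a factor $2$. The hypothesis on the dimension is implicit in \cite{L} and cannot be dropped (Remark \ref{rem-final}).

The proof in \cite{L} rests on three substantial results. Sufficiency comes from the Banach space cotype 2 of $S_p$, due to N. Tomczak-Jaegermann (\cite{TJ}), and from an automatic complete boundedness theorem of Junge (Proposition 4.2.6 of \cite{J}). Necessity uses the noncommutative Khintchine inequality of F. Lust-Piquard and Pisier (\cite{LP,LPP}), together with estimates of c.b. approximation and Gelfand numbers. We replace all three results by one computation. For a gaussian matrix $X=\sum_k\gamma_kx_k$, integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{intro}
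x_k=ay_k+z_kb,\qquad a^2=\E\abs{X^*}^{2-p},\quad b^2=\E\abs{X}^{2-p},
\end{equation}
with control of $\sum_k(\norm{y_k}_2^2+\norm{z_k}^2_2)$. This is the factorization that cotype $(2,H)$ asks for, because by H\"older's inequality left multiplications are completely bounded for the row structure and right multiplications for the column structure. In a commutative algebra the two multiplications coincide, which explains the difference between (1) and (2). The approximation numbers are replaced by an average over cyclic shifts.

Decompositions of the shape $ay_k+z_kb$ are a known form of the noncommutative Khintchine inequality; see Pisier (\cite{P4}) and L. Cadilhac (\cite{C}). Accordingly \eqref{intro} reproves that inequality, with constant $\sqrt2$. For $p=1$ this is the sharp constant of U. Haagerup and M. Musat (\cite{HM}), who obtained it by truncation and iteration in the dual space. Our tools also have precedents. Gaussian integration by parts is a standard route to the upper Khintchine inequality for even $p$ (see \cite{T}), resolvents are used to differentiate Schatten norms in \cite{BCL}, and the advantage of complex variables at $p=1$ is familiar from complex convexity (\cite{DGT}). We do not know of an earlier proof of the lower inequality along these lines. The duality in Lemma \ref{lem-dual}, and the idea of testing cotype on rows, columns and spans of independent variables, are Lee's.

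Section \ref{sec-gauss} establishes \eqref{intro} and relates it to the row and column spaces. Section \ref{sec-cotype} restates cotype $(2,H)$ as a factorization property, treats homogeneous subspaces, and proves the theorem.

From operator space theory we need only the basic properties of the spaces in the statement (\cite{P1,P2,P3}), which we list here.
\begin{itemize}
\item[(a)] $\norm{T}_{cb}=\sup_N\norm{I\otimes T:S^N_p(E)\to S^N_p(F)}$ for $T:E\to F$ (Lemma 1.7 of \cite{P2}). Moreover $S^N_p(L_p(M))=L_p(M_N\otimes M)$ when $M$ is $B(\ell_2)$, a matrix algebra or $L_\infty(\mu)$.
\item[(b)] $R[p]=[R,C]_{\frac1p}$ and $C[p]=[C,R]_{\frac1p}$ are the first row and the first column of $S_p$. They are homogeneous and dual to each other. The norm of $\sum_jc_j\otimes e_j$ is $\norm{(\sum_jc_jc_j^*)^{1/2}}_p$ in $S^N_p(R[p])$ and $\norm{(\sum_jc_j^*c_j)^{1/2}}_p$ in $S^N_p(C[p])$.
\item[(c)] The c.b. norm of a map on a sum $E_0+E_1$ is the larger of its c.b. norms on $E_0$ and on $E_1$.
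\item[(d)] $RC[p]^*=RC[p']$ and $R[2]=C[2]=RC[2]=OH$. By reiteration, with $\theta=\frac2p-1$, we have $R[p]=[OH,C]_\theta$, $C[p]=[OH,R]_\theta$, $RC[p]=[OH,R+C]_\theta$ and $L_p=[L_2,L_1]_\theta$.
\end{itemize}
Everywhere $1\leq p\leq2$, $\frac1p+\frac1{p'}=1$ and $\frac1p=\frac12+\frac1r$, so that $r(1-\frac p2)=p$ when $p<2$. We write $id$ for the formal identity $e_k\mapsto e_k$, $H^*_n$ for the span of $e_1,\dots,e_n$ in $H^*$, and $\norm{\cdot}_{HS}$ for the Hilbert--Schmidt norm.

\section{Gaussian sums in $S_p$}\label{sec-gauss}

\subsection{An identity and a decomposition}

Fix $x_1,\dots,x_n\in M_N$, and put
$$X=\sum_k\gamma_kx_k,\qquad\norm{X}_{L_p}=(\E\norm{X}_p^p)^{\frac1p}.$$
At each point of $\Om$ take a singular value decomposition $X=\sum_is_i\xi_i\eta_i^*$, where $(\xi_i)$ and $(\eta_i)$ are orthonormal bases. For $w\in M_N$ write $w^{ij}=\xi_i^*w\eta_j$. For continuous functions $f$ and $g$ we have
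\begin{equation}\label{coordinates}
\sum_{i,j}f(s_i)g(s_j)\abs{w^{ij}}^2=\tr\big(w^*f(\abs{X^*})\,w\,g(\abs{X})\big).
\end{equation}
The weighted sums used below are sums or integrals of such expressions, so they are measurable and do not depend on the choice of bases.

\begin{lem}\label{lem-identity}
For $1\leq p<2$ we have
$$\E\norm{X}_p^p=\E\sum_{k,i,j}\kappa(s_i,s_j)\abs{x_k^{ij}}^2,\qquad\text{where}\quad\kappa(s,\sigma)=\frac{s^p-\sigma^p}{s^2-\sigma^2}.$$
Here $\kappa(s,s)=\frac p2s^{p-2}\in(0,\infty]$ and $\infty\cdot0=0$.
\end{lem}
\begin{proof}
For $t>0$ the matrix $Z=X(t+X^*X)^{-1}$ is a smooth function of $(\gamma_k)$, bounded together with its first derivatives. The complex derivative $\partial_k=\partial/\partial\gamma_k$ satisfies $\partial_kX=x_k$ and $\partial_kX^*=0$. Hence
$$\partial_kZ=\big(1-X(t+X^*X)^{-1}X^*\big)x_k(t+X^*X)^{-1}=t(t+XX^*)^{-1}x_k(t+X^*X)^{-1}.$$
Integration by parts reads $\E(\bar\gamma_kZ)=\E(\partial_kZ)$, so $\E\tr(X^*Z)=\sum_k\E\tr(x_k^*\partial_kZ)$. By \eqref{coordinates} this says that
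\begin{equation}\label{parts}
\E\sum_i\frac{s_i^2}{t+s_i^2}=\E\sum_{k,i,j}\frac{t\,\abs{x_k^{ij}}^2}{(t+s_i^2)(t+s_j^2)}.
\end{equation}
Let $\nu$ be the multiple of $t^{\frac p2-1}dt$ on $(0,\infty)$ with $\int(1+t)^{-1}d\nu=1$. Then
$$\int\frac{s^2}{t+s^2}\,d\nu(t)=s^p\qquad\text{and}\qquad\int\frac{t}{(t+s^2)(t+\sigma^2)}\,d\nu(t)=\kappa(s,\sigma).$$
The first formula follows by scaling. The second follows by subtracting two instances of the first, and on the diagonal by letting $s$ decrease to $\sigma$. Now integrate \eqref{parts}, in which all terms are nonnegative, against $\nu$.
\end{proof}

\begin{prop}\label{prop-decomp}
There are $a,b,y_k,z_k\in M_N$ such that $x_k=ay_k+z_kb$ for all $k$ and
$$\norm{a}_r\leq1,\qquad\norm{b}_r\leq1,\qquad\sum_k\big(\norm{y_k}_2^2+\norm{z_k}_2^2\big)\leq\norm{X}_{L_p}^2.$$
\end{prop}
\begin{proof}
If $p=2$, take $a=1$, $y_k=x_k$ and $b=z_k=0$. Let $p<2$, normalize $\norm{X}_{L_p}=1$, and set
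$$a=\big(\E\abs{X^*}^{2-p}\big)^{\frac12},\qquad b=\big(\E\abs{X}^{2-p}\big)^{\frac12}.$$
Since $\frac r2=\frac p{2-p}\geq1$, the triangle inequality in $S_{r/2}$ shows that $\norm{a}_r^2$ and $\norm{b}_r^2$ are at most $\E\norm{X}_p^{2-p}\leq1$.

For $s>\sigma\geq0$ we have
$$(s^p-\sigma^p)(s^{2-p}+\sigma^{2-p})-(s^2-\sigma^2)=s^p\sigma^{2-p}-\sigma^ps^{2-p}\geq0,$$
because $p\geq2-p$. Thus $1/\kappa(s,\sigma)\leq s^{2-p}+\sigma^{2-p}$, and this also holds on the diagonal. For arbitrary $w_1,\dots,w_n\in M_N$, the Cauchy--Schwarz inequality with weight $\kappa$, Lemma \ref{lem-identity} and \eqref{coordinates} give
\begin{align*}
\Big|\sum_k\tr(x_k^*w_k)\Big|^2=\Big|\E\sum_{k,i,j}\overline{x_k^{ij}}\,w_k^{ij}\Big|^2
&\leq\E\sum_{k,i,j}(s_i^{2-p}+s_j^{2-p})\abs{w_k^{ij}}^2\\
&=\sum_k\big(\norm{aw_k}_2^2+\norm{w_kb}_2^2\big).
\end{align*}
(By the lemma, almost surely $x_k^{ij}=0$ wherever the weight is infinite.) Hence $(aw_k,w_kb)_k\mapsto\sum_k\tr(x_k^*w_k)$ is a well defined functional of norm at most $1$ on a subspace of the Hilbert space $\ell^{2n}_2(S^N_2)$. Represent it by a vector $(y_k,z_k)_k$ of norm at most $1$. Then $\sum_k\tr(x_k^*w_k)=\sum_k\tr((ay_k+z_kb)^*w_k)$ for all $(w_k)$, so $x_k=ay_k+z_kb$.
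\end{proof}

\subsection{Relationships to $R[p]$, $C[p]$ and $RC[p]$}

The next lemma shows how the two multiplications act at matrix level.

\begin{lem}\label{lem-holder}
Let $M$ be a matrix algebra or $L_\infty(\mu)$, let $(f_j)$ be orthonormal in $L_2(M)$, and let $d$ be in the unit ball of $L_r(M)$. Then the maps
$$C[p]\to L_p(M),\ e_j\mapsto f_jd\qquad\text{and}\qquad R[p]\to L_p(M),\ e_j\mapsto df_j$$
are complete contractions. If $M$ is commutative, $e_j\mapsto df_j$ is therefore a complete contraction on $R[p]+C[p]$.
\end{lem}
\begin{proof}
Take finitely many matrices $c_j$ such that $c=(\sum_jc_j^*c_j)^{1/2}$ has $\norm{c}_p=1$. Put $c_j'=c_jc^{\frac p2-1}$, the power being taken on the support of $c$. Then $\sum_j\norm{c_j'}_2^2=\tr c^p=1$ and
$$\sum_jc_j\otimes f_jd=\Big(\sum_jc_j'\otimes f_j\Big)\big(c^{1-\frac p2}\otimes d\big).$$
The first factor has $L_2$-norm $1$ and the second has $L_r$-norm at most $1$. By H\"older's inequality the product has $L_p$-norm at most $1$, and (a) and (b) give the column case. The row case is symmetric, and the last assertion follows from (c).
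\end{proof}

We can now read off the Khintchine inequality and the known identification (\cite{P2}) of $RC[p]$ with $R[p]+C[p]$.

\begin{cor}\label{cor-khintchine}
For $x=\sum_kx_k\otimes e_k$ and $X=\sum_k\gamma_kx_k$ we have
$$\tfrac1{\sqrt2}\norm{x}_{S^N_p(R[p]+C[p])}\leq\norm{X}_{L_p}\leq\norm{x}_{S^N_p(RC[p])}\leq\norm{x}_{S^N_p(R[p]+C[p])}.$$
\end{cor}
\begin{proof}
Decompose $x_k$ by Proposition \ref{prop-decomp}. H\"older's inequality, applied to the block row $(ay_k)_k$ and the block column $(z_kb)_k$, gives
$$\norm{x}_{S^N_p(R[p]+C[p])}\leq\Big(\sum_k\norm{y_k}_2^2\Big)^{\frac12}+\Big(\sum_k\norm{z_k}_2^2\Big)^{\frac12}\leq\sqrt2\,\norm{X}_{L_p}.$$
By Lemma \ref{lem-holder} with $d=1$, the map $e_k\mapsto\gamma_k$ is a complete contraction from $OH$ to $L_2(\Om)$ and from $R+C$ to $L_1(\Om)$. Interpolating as in (d) gives the second inequality. The third follows from (c) and (d), since $id$ is a complete contraction from $R$ and from $C$ into $R+C$.
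\end{proof}

\section{Cotype $(2,H)$ of operator spaces}\label{sec-cotype}

\subsection{Basic properties}

For $u:\ell^n_2\to E$ let
$$\alpha(u)=\inf\big\{\norm{A}_{HS}\norm{B}_{cb}\ :\ u:\ell^n_2\stackrel{A}{\longrightarrow}H^*_m\stackrel{B}{\longrightarrow}E,\ m\geq1\big\}.$$
By homogeneity we may replace $H^*_m$ by the range of $A$, after which $B$ takes its values in $u(\ell^n_2)$. So $\alpha(u)$ does not depend on the operator space in which $u(\ell^n_2)$ sits. The next lemma amounts to Proposition 3.2 of \cite{L}, and we include its proof.

\begin{lem}\label{lem-dual}
$\alpha$ is a norm with $\norm{u}\leq\alpha(u)\leq\sum_k\norm{ue_k}$, and $C_{2,H}(E)$ is the least $C$ such that $\alpha(u)\leq C\ell(u)$ for all $n$ and all $u:\ell^n_2\to E$.
\end{lem}
\begin{proof}
For $B:H^*_m\to E$ we have $\norm{B}_{cb}=\norm{\sum_jBe_j\otimes e_j}_{E\otimes_{\min}H}$. Let $u_i=B_iA_i$ for $i=1,2$, scaled so that $\norm{A_i}^2_{HS}=\norm{B_i}^2_{cb}=t_i$. Then $u_1+u_2=(B_1\ B_2)\binom{A_1}{A_2}$. Both factors have squared norm at most $t_1+t_2$, the left one by subquadraticity. This gives the triangle inequality. The lower bound on $\alpha$ is clear, and the upper bound follows by splitting $u$ into $n$ maps of rank one. The dual norm of $\alpha$ is
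$$\sup\{\abs{\tr(vBA)}:\norm{A}_{HS}\leq1,\ \norm{B}_{cb}\leq1\}=\sup_{\norm{B}_{cb}\leq1}\norm{vB}_{HS}=\pi_{2,H}(v).$$
By the Hahn--Banach theorem, $\ell^*\leq C\pi_{2,H}$ is thus equivalent to $\alpha\leq C\ell$.
\end{proof}

In particular $\alpha$, like $\ell$, is continuous in the vectors $ue_k$. It is therefore enough to test $\alpha\leq C\ell$ on maps with values in a dense subspace of $E$.

\subsection{The case of homogeneous subspaces}

Averaging is a standard device for homogeneous spaces (compare Proposition 10.1 of \cite{P3}). Here it takes the following form.

\begin{prop}\label{prop-average}
Let $u:\ell^n_2\to E$ be an injective contraction. Suppose that for every unitary $U$ the map $ux\mapsto uUx$ is a complete isometry of $u(\ell^n_2)$. Then
$$\norm{u:H^*_n\to E}_{cb}\leq C_{2,H}(E).$$
\end{prop}
\begin{proof}
The norm $\rho(T)=\norm{uT:H^*_n\to E}_{cb}$ on $M_n$ is invariant under left and right multiplication by unitaries. Let $u=BA$. As $A$ is injective, we can write $A=VDU$ with $V$ an isometry, $U$ unitary and $D=\mathrm{diag}(d_1,\dots,d_n)$, $d_i>0$. From $uU^*D^{-1}=BV$ we get $\rho(D^{-1})\leq\norm{B}_{cb}$. The average of the conjugates of $D^{-1}$ by the $n$ cyclic shifts is $h^{-1}I$, where $h$ is the harmonic mean of the $d_i$. Since $h$ is at most their quadratic mean,
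$$\rho(I)\leq h\,\rho(D^{-1})\leq n^{-\frac12}\norm{A}_{HS}\norm{B}_{cb}.$$
Thus $\rho(I)\leq n^{-1/2}\alpha(u)$, and we conclude by Lemma \ref{lem-dual} because $\ell(u)\leq n^{1/2}$.
\end{proof}

\subsection{The case of $L_p$ spaces}

Put
\begin{align*}
\lambda&=\max\big\{\norm{id:H^*\to R[p]}_{cb},\ \norm{id:H^*\to C[p]}_{cb}\big\},\\
\lambda'&=\norm{id:H^*\to R[p]+C[p]}_{cb}.
\end{align*}
Taking adjoints, we have $\lambda=\norm{id:R[p]+C[p]\to H}_{cb}$ and $\norm{id:RC[p']\to H}_{cb}=\norm{id:H^*\to RC[p]}_{cb}$. So Corollary \ref{cor-khintchine} gives
$$\lambda\leq\norm{id:RC[p]\to H}_{cb}\leq\sqrt2\,\lambda,\qquad
\tfrac1{\sqrt2}\lambda'\leq\norm{id:RC[p']\to H}_{cb}\leq\lambda'.$$
Lee's theorem, with the factor $2$ announced in the introduction, is then a consequence of the following estimates.

\begin{thm}\label{thm-main}
For $1\leq p\leq2$ and infinite dimensional $L_p(\mu)$ we have
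\begin{itemize}
\item[(1)] $\lambda\leq C_{2,H}(S_p)\leq\sqrt2\,\lambda$,
\item[(2)] $\frac1{\sqrt2}\lambda'\leq C_{2,H}(L_p(\mu))\leq\frac2{\sqrt\pi}\lambda'$.
\end{itemize}
\end{thm}
\begin{proof}
(1) For the lower bound, apply Proposition \ref{prop-average} to $e_k\mapsto e_{1k}$ and to $e_k\mapsto e_{k1}$, and let $n\to\infty$.

For the upper bound, let $u:\ell^n_2\to S_p$. By density we may assume that $x_k=ue_k\in M_N$. Proposition \ref{prop-decomp} gives $u=B_1A_1+B_2A_2$, where
$$A_1e_k=y_k,\quad B_1y=ay,\qquad A_2e_k=z_k,\quad B_2z=zb.$$
Identify the intermediate Hilbert space $S^N_2$ with $H^*_{N^2}$ by an orthonormal basis. Lemma \ref{lem-holder} shows that $\norm{B_1}_{cb},\norm{B_2}_{cb}\leq\lambda$, and so
$$\alpha(u)\leq\lambda\big(\norm{A_1}_{HS}+\norm{A_2}_{HS}\big)\leq\sqrt2\,\lambda\norm{X}_{L_p}\leq\sqrt2\,\lambda\,\ell(u).$$

(2) By (a), any $m$ disjointly supported unit vectors in a commutative $L_p$ space span $\ell^m_p$ completely isometrically. Finitely many simple functions in $L_p(\Om)$ always lie in such a span, and $L_p(\mu)$ contains one for every $m$. By Lemma \ref{lem-dual} and density it follows that $C_{2,H}(L_p(\Om))\leq C_{2,H}(L_p(\mu))$.

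The contraction $u:\ell^n_2\to L_p(\Om)$, $e_k\mapsto\gamma_k$, satisfies the hypothesis of Proposition \ref{prop-average}, because the law of $(\gamma_1,\dots,\gamma_n)$ is unitarily invariant. Its c.b. norm on $H^*_n$ is therefore at most $C_{2,H}(L_p(\mu))$. By Corollary \ref{cor-khintchine} the map $\gamma_k\mapsto e_k$ from its range into $R[p]+C[p]$ has c.b. norm at most $\sqrt2$. Composing the two and letting $n\to\infty$ gives the lower bound.

For the upper bound, let $u:\ell^n_2\to L_p(\mu)$, put $s=(\sum_k\abs{ue_k}^2)^{1/2}$, and normalize $\norm{s}_p=1$. Let $d=s^{1-\frac p2}$ and $f_k=ue_k/d$, with $f_k=0$ where $s=0$. Then $\norm{d}_r=1$ and $\sum_k\norm{f_k}_2^2=\int s^p\,d\mu=1$. Identify the span of the $f_k$ in $L_2(\mu)$ with some $H^*_m$ by an orthonormal basis, and write $u=BA$ with $Ae_k=f_k$ and $Bf=df$. We have $\norm{A}_{HS}=1$, and $\norm{B}_{cb}\leq\lambda'$ by Lemma \ref{lem-holder}. Hence $\alpha(u)\leq\lambda'$. On the other hand,
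$$\ell(u)\geq\Big(\int\E\Big|\sum_k\gamma_k\,ue_k\Big|^pd\mu\Big)^{\frac1p}=\norm{\gamma_1}_p\norm{s}_p\geq\E\abs{\gamma_1}=\frac{\sqrt\pi}2.$$
Thus $\alpha(u)\leq\frac2{\sqrt\pi}\lambda'\ell(u)$.
\end{proof}

\begin{rem}\label{rem-final}{\rm
\begin{itemize}
\item[(1)] The upper bound in (2) holds for every $\mu$, but the lower bound needs infinite dimension. Indeed, if $\dim E=m<\infty$, an Auerbach basis gives $\alpha(u)\leq m\norm{u}\leq m\,\ell(u)$. So $E$ has cotype $(2,H)$ for every $H$, whereas, for example, $id:RC[2]\to R$ is not completely bounded.
\item[(2)] As in \cite{L}, the two equivalences extend to any homogeneous Hilbertian $H$ that admits a complete isomorphism $T$ onto a subquadratic one $H'$. Diagonalizing $T|_{H_n}$ and averaging as in Proposition \ref{prop-average} gives $\norm{id:H\to H'}_{cb}\leq\norm{T}_{cb}\norm{T^{-1}}$, and likewise in the other direction. Hence neither side of either equivalence changes when $H$ is replaced by $H'$.
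\end{itemize}}
\end{rem}

\end{document}
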